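\documentclass[11pt]{article}
\usepackage{fullpage,times,microtype}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\DeclareMathOperator{\match}{match}
\DeclareMathOperator{\vc}{vc}
\DeclareMathOperator{\hs}{hs}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\poly}{poly}
\DeclareMathOperator{\polylog}{polylog}
\newcommand{\F}{\mathbb F}
\newcommand{\K}{\mathbb K}
\newcommand{\E}{\mathbb E}
\newcommand{\Block}{\mathsf{Block}}
\newcommand{\Rec}{\mathsf{Rec}}
\newcommand{\Small}{\mathsf{Small}}
\renewcommand{\paragraph}[1]{\vspace{0.05in}\noindent{\bf\boldmath #1}}

\title{Linear Kernels via Sketching: \\
Optimal Space for Exact Matching and Vertex Cover \\ in Dynamic Graph Streams}
\author{Claude}
\date{Autonomous unpublished manuscript}

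\begin{document}
\maketitle

\begin{abstract}
We determine, up to constant factors, how many bits a one-pass dynamic graph stream algorithm needs to find a matching or a vertex cover of size $k$ in an $n$-vertex graph. Chitnis et al.\ (SODA 2016) showed that $O(k^2\polylog n)$ bits suffice and that $\Omega(k^2)$ are necessary. We prove the following for all $2\le k\le n/4$:
\begin{itemize}
\item {\em Matching:} Finding a matching with $k$ edges, or a maximum matching if there is none that large, takes $\Theta(k^2+k\log k\log^2 n)$ bits. Both the upper bound and the second term of the lower bound are new.
\item {\em Vertex Cover and Hitting Set:} Finding a minimum vertex cover, or reporting that it has more than $k$ vertices, takes $\Theta(k^2+k\log n)$ bits. If only the size of the matching or cover is wanted, an $O(k^2)$-bit sketch and an $O(\log n)$-bit seed suffice. For hitting set with sets of constant size $d$, the size can be computed with the optimal $O(k^d)$ bits and such a seed.
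\end{itemize}
The graph algorithms are linear sketches with $\tilde O(1)$ update time and need no promise on the input. They recover a kernel with $O(k)$ vertices, paying a constant number of bits for each pair of its vertices.
\end{abstract}

\section{Introduction}
In the dynamic graph stream model, a graph is presented as a sequence of edge insertions and deletions, and an algorithm with little memory must answer a question about the final graph after one pass. Linear sketching has been the main tool here since the work of Ahn, Guha and McGregor~\cite{AGM}. Exact matching and vertex cover need $\Omega(n^2)$ bits in general, so it is natural to measure space in terms of the size $k$ of the solution~\cite{CCHM,FK}.

The main theorem of Chitnis, Cormode, Esfandiari, Hajiaghayi, McGregor, Monemizadeh and Vorotnikova~\cite{Source} concerns graphs whose maximum matching has at most $k$ edges. It says that a suitable sample of $O(k^2\log k)$ edges preserves the sizes of the maximum matching and the minimum vertex cover. Drawing these edges with $\ell_0$-samplers costs at least $k^2\log k\log^2 n$ bits, whereas the known lower bound is $\Omega(k^2)$ bits~\cite{CCHM,Source}. To our knowledge the gap has remained open. Even without deletions, the best upper bound was $O(k^2\log n)$ bits (see~\cite{CC}), and recent work still uses the algorithm of~\cite{Source} as its exact subroutine~\cite{McG}.

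\paragraph{Our Results and Related Work.}
We close this gap for matching and vertex cover, for every $k$ and $n$. The three natural versions of the problem turn out to have different complexities:
\begin{center}
\begin{tabular}{ll}
\hline
Output & Bits \\
\hline
size of the maximum matching or minimum vertex cover & $\Theta(k^2)$, plus an $O(\log n)$-bit seed\\
a minimum vertex cover & $\Theta(k^2+k\log n)$\\
a matching & $\Theta(k^2+k\log k\log^2 n)$\\
\hline
\end{tabular}
\end{center}
In particular, once $k\ge \log^2 n\log\log n$, all three cost the same, up to a constant, as the adjacency matrix of a $k$-vertex graph. The sketching tools are in Section~\ref{sec:basic}, the algorithms in Section~\ref{sec:graphs}, and the lower bounds in Appendix~\ref{sec:lower}.

\paragraph{Graph Matchings.}
Bury and Schwiegelshohn~\cite{BS} computed the size of a small matching in $\tilde O(k^2)$ space by applying the rank sketch of Clarkson and Woodruff~\cite{CW} to the Tutte matrix. Chen et al.~\cite{Chen} found a $k$-edge matching without any promise, in $\tilde O(k^2)$ space and $\tilde O(1)$ update time. Our algorithm also needs no promise and has $\tilde O(1)$ update time.\footnote{An appendix of~\cite{Source} suggests replacing each sampler by a counter and an exclusive-or of edge identifiers, which would give $O(k^2\log k\log n)$ bits. Our bounds for sizes and covers are smaller than this, and so is our bound for matchings when $k=\omega(\log n)$. When $k=o(\log n)$, our lower bound shows that no algorithm can find a matching in that space.}

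The closest work in spirit is by Assadi and Shah~\cite{AS}, who removed the logarithmic factors from the $\tilde O(n^2/\alpha^3)$ bound for $\alpha$-approximate matching. We borrow two of their ideas: sampling cheaply until the remaining graph is sparse, and recovering a neighborhood outside a set that is revealed only after the stream. Their result does not give exact solutions or space that depends on $k$.

Our matching lower bound uses the masking argument of Kapralov et al.~\cite{KNPWWY} for the universal relation. Nelson and Yu~\cite{NY} proved an $\Omega(n\log^3 n)$ bound for $n$ instances of that problem over a universe of size $n$. We need $k$ instances over a universe that can be arbitrarily large compared with $k$, and we give a direct proof.

\paragraph{Vertex Cover and Hitting Set.}
Naidu and Shah~\cite{NS} gave optimal space bounds for approximate vertex cover. For the exact problem we recover the crown kernel of Chor, Fellows and Juedes~\cite{CFJ} from a sketch. For hitting set with sets of size $d$, the bounds in~\cite{Source} are $\tilde O(k^d)$ and $\Omega(k^d)$. In Section~\ref{sec:hs} we compute the optimum size with $O(k^d+\log n)$ bits, and we find an optimum solution with $O(k^d)$ bits when $k\ge\log^{40}n$.

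We do not settle the cost of outputting a hitting set for smaller $k$ when $d\geq 3$, and we do not treat weights, multigraphs or hypergraph matching. We make no attempt to optimize constants or the exponents in the running times.

\section{Basic Sketching Technique}\label{sec:basic}

\paragraph{Basic Approach and Intuition.}
A sampled edge costs $\log n$ bits, but a graph on $O(k)$ known vertices costs one bit per pair. The difficulty is that the relevant vertices are known only at the end of the stream, and that their edges may be hidden among the many edges incident to some set $S$ of $O(k)$ vertices. We therefore multiply the adjacency matrix on both sides by random matrices with $O(k)$ rows over a field of constant size. The contribution of $S$ then lies in a subspace that can be factored out once $S$ is known.

\paragraph{Conventions.}
The stream is fixed in advance and the final graph is simple, with vertex set $[n]$. Space means the number of bits kept between updates, including random seeds, and $\tilde O$ hides factors polylogarithmic in $n$. ``With high probability'' (whp) means with probability $1-k^{-c}$ for any prescribed constant $c$. Hidden constants may depend on $c$ and $d$. By increasing $k$ and adding isolated vertices, we may assume that $k$ exceeds a large constant and that $n\ge k$. Ranges of hash functions and sampling rates are rounded to powers of two. A $t$-wise independent hash function on $[n]$ takes $O(t\log n)$ bits.

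Let $\F=\{0,1,\omega,1+\omega\}$ be the field with four elements. We view a $d$-uniform hypergraph as a tensor in $\F^{[n]^d}$ with a nonzero entry at the increasing tuple of each edge. We also view a graph as a symmetric matrix $A$ with rows $A_v$. All our sketches are linear, so only the final graph matters. For a tensor $X$ and $S\subseteq[n]$, we write $X-S$ for the result of zeroing every entry that has a coordinate in $S$. The unit vectors are $e_v$.

\paragraph{Sketch Data Structure.}
We use three standard facts. These and the other statements of this section are proved in Appendix~\ref{sec:omitted}.
\begin{itemize}
\item[(F)] A \emph{fingerprint} of length $m$ is a random linear map $\phi:\F^n\to\F^m$ with an $O(m+\log n)$-bit seed~\cite{AGHP}. It is injective on any fixed $r$-dimensional subspace except with probability $2\cdot4^{r-m}$.
\item[(B)] Let $g:[n]\to[\Gamma]$ be a $t$-wise independent coloring, and let $|T|\le b\Gamma$ with $b\ge t$. Except with probability $\Gamma 5^{-t}$, each color class contains fewer than $6b$ elements of $T$.
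\item[(I)] Sample from a set of size $w$, pairwise independently, at a rate $p$ with $1/4<pw\le1/2$. Then each element is the only one sampled with probability at least $p/2$.
\end{itemize}

\begin{lemma}\label{lem:test}
Let $\phi_1,\dots,\phi_d$ be independent fingerprints of length $m$, and fix a tensor $X$ and sets $S_1,\dots,S_d$ of size at most $r$. Given $(\phi_1\otimes\dots\otimes\phi_d)X$, we can test whether every nonzero entry $(v_1,\dots,v_d)$ of $X$ has $v_i\in S_i$ for some $i$. The error probability is at most $2d\cdot 4^{r+1-m}$.
\end{lemma}

\begin{definition}
The sketch $\Block_{d,\Gamma}$ uses independent $\Theta(\log k)$-wise independent colorings $g_1,\dots,g_d:[n]\to[\Gamma]$ and independent fingerprints $\phi_1,\dots,\phi_d$ of length $\Theta(\log n)$. The \emph{cell} of an entry $(v_1,\dots,v_d)$ is $(g_1(v_1),\dots,g_d(v_d))$. For each cell $\gamma$ we store $(\phi_1\otimes\dots\otimes\phi_d)X_\gamma$, where $X_\gamma$ is the part of $X$ in that cell.
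\end{definition}

This takes $O((\Gamma\log n)^d+\log k\log n)$ bits. An update touches one cell, so it takes $\tilde O(1)$ time.

\begin{lemma}\label{lem:block}
Let $s$ be a constant and $\Gamma\le\poly(k)$. Let $X$ and $S$ be independent of the sketch, with $|S|\le\Gamma\log n$. Whp, for every cell, $\Block_{d,\Gamma}$ decides whether $X-S$ has at most $s$ nonzero entries in that cell, and lists them if so.
\end{lemma}

\begin{corollary}\label{cor:rec}
For $K\le\poly(k)$ there is a sketch $\Rec(K)$ of a vector $y\in\F^n$ that uses $O(K+k^{1/4}\log n)$ bits. Given an independent set of indices $T$ with $|T|\le K$, whp it returns all of $y$ if $y-T$ has at most $k^{1/8}$ nonzero entries, and returns ``dense'' otherwise.
\end{corollary}

Here and below, an \emph{independent} argument of a sketch is one chosen independently of the sketch's random bits. The correct answer of $\Rec$ depends only on $y$ and $T$, so one copy can serve $\poly(k)$ adaptive queries. To see this, consider the ideal execution in which every query receives the correct answer. Its queries are independent of the sketch, so whp the sketch answers all of them correctly, and then the real execution equals the ideal one.

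The last tool is essentially the $\ell_0$-sampler of Jowhari, Sa\u{g}lam and Tardos~\cite{JST}.

\begin{lemma}\label{lem:support}
There is an $O(\log^2 n)$-bit sketch, a \emph{support finder}, with the following property. Given an independent $T$ containing at most half of the support of $y\ne0$, it returns an index in the support and outside $T$ with probability at least $1/20$. Whp it does not return an index outside the support.
\end{lemma}

\section{Matchings and Vertex Cover}\label{sec:graphs}
We write $\match(G)$, $\vc(G)$ and $\hs(G)$ for the sizes of a maximum matching, a minimum vertex cover and a minimum hitting set.

\begin{theorem}[Optimal Space for Exact Solutions]\label{thm:main}
Let $2\le k\le n/4$. There are one-pass dynamic graph stream algorithms with $\tilde O(1)$ update time that, with high probability,
\begin{enumerate}
\item compute $\min\{\match(G),k+1\}$ and $\min\{\vc(G),k+1\}$ using $O(k^2+\log n)$ bits;
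\item return a minimum vertex cover, or correctly report $\vc(G)>k$, using $O(k^2+k\log n)$ bits;
\item return a matching with $\min\{\match(G),k\}$ edges using $O(k^2+k\log k\log^2n)$ bits.
\end{enumerate}
\end{theorem}

The matching lower bounds are Theorem~\ref{thm:lower}. Decoding takes time polynomial in $n$, apart from solving vertex cover on a graph with $O(k)$ vertices.

We first find some vertex cover of size $O(k)$, assuming that $\log n$ is small (Section~\ref{sec:maximal}). We then turn any such cover into a kernel (Section~\ref{sec:crown}). Hashing the vertices makes $\log n$ small and gives part~1 (Section~\ref{sec:sizes}). Parts~2 and~3 require the original names of the vertices (Sections~\ref{sec:names} and~\ref{sec:find}).

\subsection{Finding a Maximal Matching}\label{sec:maximal}
We state this step for $d$-uniform hypergraphs, for use in Section~\ref{sec:hs}.

\begin{lemma}\label{lem:maximal}
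Let $d\ge2$ and $\log n\le k^{1/40}$. There is an $O(k^d)$-bit sketch with $\tilde O(1)$ update time that, given an independent $S$ with $|S|\le k$, whp either fails or returns a maximal matching of $G-S$ with at most $k$ edges. If $\hs(G)\le k$, then whp it answers $O(\log k)$ adaptively chosen queries correctly and without failing.
\end{lemma}

\paragraph{Intuition and Preliminaries.}
We use the colored cells of~\cite{Source}, but keep only a $k^{-1/10}$ fraction of them, so logarithmic factors do no harm. As in parallel matching algorithms~\cite{II}, these samples reduce the maximum degree. What remains is sparse enough for $\Block$.

Let $M$ be the matching built so far and let $S'=S\cup V(M)$. We call $G-S'$ the \emph{residual} hypergraph. We fail if $|M|$ ever exceeds $k$, so $|S'|\le(d+1)k$. Fix powers of two $\Delta=\Theta(k^{1/10})$, $a\ge100d^2$ and $C\in[ak,2ak)$, with $a$ constant.

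A \emph{round with parameter $D\ge\Delta$} uses independent pairwise independent colorings $c_1,\dots,c_d:[n]\to\mathbb Z_C$. It also uses a pairwise independent sample of the $d$-tuples at rate $f=\Delta/(aD)$. An edge $(v_1,\dots,v_d)$ is \emph{selected} if it is in the sample and $\sum_ic_i(v_i)\equiv0\pmod\Delta$. For each of the $C^d/\Delta$ eligible color tuples we keep an $O(\log n)$-bit fingerprint of the selected edges with those colors. By (F), whp we recover exactly the selected edges that are alone in their color tuple. We add the residual ones greedily to $M$.

\paragraph{Analysis.}
\begin{proof}[Proof of Lemma~\ref{lem:maximal}]
Let $D$ run through the powers of two from about $n^d$ down to $2\Delta$, with $O(\log n)$ independent rounds for each value. Then apply $\Block_{d,\Gamma}$, with $\Gamma=\Theta(k/\log n)$, to the set $S'$. If some cell has more than $s$ residual edges, for a constant $s$ fixed below, we fail. Otherwise we know the whole residual hypergraph and extend $M$ to a maximal matching. This proves the first claim. From now on assume $\hs(G)\le k$, so that $|M|\le k$ always.

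\emph{The degrees drop.} Suppose the residual degrees are at most $D$ at the start of a round. Then there are at most $kD$ residual edges. Each edge is selected with probability $p=1/(aD)$. These events are pairwise independent, because two edges differ in some coordinate. Condition on a residual edge $e=(v_1,\dots,v_d)$ being selected, and consider three bad events.
\begin{itemize}
\item $c_i(v_i)\in c_i(S')$ for some $i$. This has probability at most $d(d+1)k/C\le1/50$.
\item Another residual edge that meets $e$ is selected. This has probability at most $dDp\le1/200$.
\item A sampled residual edge disjoint from $e$ has the color tuple of $e$. This has probability at most $kDf/C^d\le1/100$.
\end{itemize}
If none occurs, then $e$ is recovered and added to $M$. For two edges at the same vertex these outcomes are disjoint. Hence a vertex of degree above $D/2$ is matched with probability at least $0.9\,pD/2=\Omega(1)$. After $O(\log n)$ rounds, whp all residual degrees are at most $D/2$. At the end they are at most $\Delta$.

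\emph{The cells are sparse.} Treat an edge as the set of pairs $(i,v_i)$, and let $s=d!\,r^d$ for a large constant $r$. By the sunflower lemma~\cite{ER}, a cell with more than $s$ residual edges contains $r+1$ of them whose pairwise intersections all equal the same core. There are at most $(k\Delta)^{r+1}$ such families with an empty core, and each lies in one cell with probability $\Gamma^{-dr}$. There are at most $k\Delta(d\Delta)^r$ with a nonempty core, and each lies in one cell with probability at most $\Gamma^{-r}$. Since $\Gamma\ge k^{0.9}$, whp no cell has more than $s$ residual edges.

\emph{Several queries.} Each query gets its own rounds, and all queries share one $\Block$. In the ideal execution, where the residual hypergraph is simply handed to us, no query depends on $\Block$. So the argument after Corollary~\ref{cor:rec} applies. The $O(\log k\log^2n)$ rounds take $O(k^d\log^4n/\Delta)=O(k^d)$ bits in total, and $\Block$ takes $O(k^d)$ bits.
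\end{proof}

\subsection{From a Vertex Cover to a Linear Kernel}\label{sec:crown}
Call a vertex set $H$ a \emph{head} if it can be matched into vertices that are isolated in $G-H$. As in the crown rule~\cite{CFJ}, such a set satisfies
\begin{equation}\label{eq:crown}
\match(G)=|H|+\match(G-H)\quad\text{and}\quad\vc(G)=|H|+\vc(G-H)\ .
\end{equation}

\begin{lemma}\label{lem:crown}
For every $n$, there is a sketch with $O(k^2+k^{3/2}\log n)$ bits and $\tilde O(1)$ update time that, given an independent vertex cover $W$ with $|W|\le k$, whp returns:
\begin{itemize}
\item a head $H\subseteq W$ and the graph $G-H$, where $H$ and the non-isolated vertices of $G-H$ number at most $2k$ in total;
\item a matching of $H\setminus H_0$ into isolated vertices of $G-H$, where each vertex of $H_0$ has degree above $k^{12}$.
\end{itemize}
With $O(k\log k\log^2n)$ further bits we can take $H_0=\emptyset$.
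\end{lemma}

\paragraph{Intuition and Preliminaries.}
We match $W$ into $I=[n]\setminus W$ by augmenting paths. Each augmentation asks one vertex of $W$ for a new neighbor. We can afford only a few such requests per vertex, so we always ask a vertex that has been asked least often. A similar balancing rule appears in online matching~\cite{BLSZ}. Here it limits each vertex to $\log_2k+1$ requests.

Color the vertices into $\Theta(k/\log k)$ classes with $\Theta(\log k)$-wise independence, and let $\phi$ be a fingerprint of length $\Theta(\log k)$. For each class $\gamma$ we choose an independent linear sketch $R_\gamma$ of vectors in $\F^n$ and store $\sum_{v\in\gamma}\phi(e_v)\otimes R_\gamma A_v$. This takes $O(k)$ times the size of one $R_\gamma$.

By (B) and (F), whp each class has $O(\log k)$ vertices of $W$ and their vectors $\phi(e_v)$ are linearly independent. So for $x\in W$ in class $\gamma$, some linear functional is $1$ on $\phi(e_x)$ and $0$ on the others. Let $\lambda_x(v)$ be its value on $\phi(e_v)$ for $v\in\gamma$, and let $\lambda_x(v)=0$ for $v\notin\gamma$. Applying the functional gives $R_\gamma y_x$, where
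\begin{equation}\label{eq:row}
y_x=A_x+\sum_{v\in I}\lambda_x(v)A_v\ .
\end{equation}
Since $I$ contains no edge, $y_x$ agrees with $A_x$ on $I$.

The sketch $R_\gamma$ consists of one copy of $\Rec(2k)$ and $O(\log^2k)$ independent \emph{probes}. For each rate $p=2^{-\ell}$ between $k^{-13}$ and $k^{-1/8}$, a probe has $O(\log k)$ pairwise independent samples $Z\subseteq[n]$ of rate $p$. For each sample it applies $\Rec(16k^{7/8})$ to the input restricted to $Z$. So $R_\gamma$ takes $O(k+\sqrt k\log n)$ bits, and the total space is as claimed.

Suppose $W\subseteq T$, $|T|\le2k$, and $x$ has $w$ neighbors outside $T$, where $k^{1/8}<w\le k^{12}$. At the rate given by (I), a sample contains exactly one of them with probability at least $1/8$. By Markov's inequality, it has $|T\cap Z|>16k^{7/8}$ with probability at most $1/16$. Hence an unused probe whp finds a neighbor of $x$ outside $T$.

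\paragraph{Analysis.}
\begin{proof}[Proof of Lemma~\ref{lem:crown}]
Let $G^+$ be the bipartite graph of the edges between $W$ and $I$, with a private \emph{dummy} neighbor added for each $x\in W$ that has more than $k^{12}$ neighbors in $I$. We grow a matching $M$ of $G^+$, starting from the empty one. Let $T$ consist of $W$ and the matched vertices of $I$. This set only grows, and $|T|\le2k$.

Call $x\in W$ \emph{closed} if all its neighbors are in $T$, and \emph{open} otherwise. In each step, the copies of $\Rec(2k)$ tell us which vertices are closed, and they return $y_x$ for each closed $x$. Let $J\subseteq W$ be the set of vertices reachable from unmatched vertices of $W$ by alternating paths on which all vertices of $W$, except possibly the last, are closed. In particular $J$ contains the unmatched vertices of $W$. We can compute $J$. Let $Y$ be the set of open vertices in $J$.

If $Y=\emptyset$ we stop. Otherwise we choose a vertex $x\in Y$ that has so far been chosen the fewest times. We get a neighbor of $x$ outside $T$, from $\Rec(2k)$ if it returned $y_x$ and from an unused probe otherwise. If the probe finds nothing, then whp $x$ has a dummy, and we use that. The dummy is free, because a vertex matched to its dummy is never in $J$ again. We then augment $M$ along the path to $x$, extended by the new edge.

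\emph{No vertex is chosen often.} At any step, consider the set formed by $W\setminus J$, $Y$, and the neighbors in $G^+$ of $J\setminus Y$. It is a vertex cover of $G^+$. The vertices of $W\setminus J$ are matched, and the neighbors of $J\setminus Y$ are matched to vertices of $J$. So this cover has size at most $|M|+|Y|$. Therefore at most $|Y|$ augmentations remain, counting the current one.

Let $a_j$ be the number of vertices chosen at least $j$ times in the whole run. When a vertex is first chosen for a $(j+1)$st time, every vertex of $Y$ has been chosen at least $j$ times, so $|Y|\le a_j$. It follows that $\sum_{i>j}a_i\le a_j$, that is,
\[
\sum_{i\ge j+1}a_i\le\frac12\sum_{i\ge j}a_i\ .
\]
Since $\sum_{i\ge1}a_i\le k$, no vertex is chosen more than $\log_2k+1$ times. So $O(\log^2k)$ probes per class are enough.

\emph{The kernel.} At the end all of $J$ is closed. Let $H=W\setminus J$, and let $H_0$ be the set of vertices matched to dummies. Every edge of $G-H$ has one end in $J$ and the other in $T$. We know the edges between $J$ and $I$. For $x,x'\in J$ we get $A_{xx'}$ from coordinate $x'$ of~\eqref{eq:row}, because the entries $A_{vx'}$ with $v\in I$ are known.

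The partner of a vertex of $H\setminus H_0$ has no neighbor in $J$, since otherwise that vertex would be in $J$. So the partner is isolated in $G-H$. The vertices of $H_0$ can be matched greedily outside $T$, and all vertices outside $T$ are isolated in $G-H$. Thus $H$ is a head.

\emph{Matching $H_0$.} Add $O(\log k)$ support finders to each $R_\gamma$, at a total cost of $O(k\log k\log^2n)$ bits. Process the classes in order. Let $T'$ consist of $T$ and the partners chosen for earlier classes, which is independent of the current class's support finders. Let $B=O(\log k)$ bound the number of vertices of $W$ in a class. For $x\in H_0$, query the support finders on $y_x$ one after another, excluding $T'$ and the indices already found for $x$. Each gives a new neighbor with probability at least $1/20$. By a Chernoff bound, whp we find $B$ distinct neighbors of $x$ outside $T'$. We can then pick distinct partners for the class greedily.
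\end{proof}

\subsection{Computing the Sizes}\label{sec:sizes}
\paragraph{Intuition and Preliminaries.}
We hash the vertices to $\poly(k)$ values. Edges that collide may cancel, so we give the edges random nonzero weights.

Let $D$ be a large power of $k$, let $N=D^8$, and let $h:[n]\to[N]$ be pairwise independent. Let $\chi$ assign a bit to each potential edge, so that every nonempty parity of these bits has bias at most $D^{-2}$. Both $h$ and $\chi$ have $O(\log n)$-bit seeds~\cite{AGHP}. Put $\sigma(e)=1+\omega\chi(e)$, which is never zero. The \emph{bin} of an edge $uv$ is $\{h(u),h(v)\}$, and edges with $h(u)=h(v)$ are discarded. Let $\hat A_{ij}$ be the sum of $\sigma(e)$ over the edges in bin $\{i,j\}$, and let $\hat G$ be the graph of nonzero entries of $\hat A$.

A bin is nonzero whenever the parity of its bits $\chi(e)$ is odd. Fix $h$ and $w$ nonempty bins, and let $\Sigma$ be the sum of the $w$ signs $(-1)^{\text{parity}}$. Then $\E[\Sigma^2]\le w+w^2D^{-2}$. By Markov's inequality,
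\begin{equation}\label{eq:bins}
\Pr[\text{fewer than $w/4$ of the bins are nonzero}]\le\Pr[\Sigma>w/2]\le4(w^{-1}+D^{-2})\ .
\end{equation}

\paragraph{Analysis.}
\begin{lemma}\label{lem:hash}
The following hold whp. If $\match(G)\ge D$ then $\match(\hat G)\ge D/4$. Otherwise, let $U$ be the set of vertices of degree at least $D^2$, and let $Z$ consist of $U$ and the non-isolated vertices of $G-U$. Then:
\begin{itemize}
\item $h$ is injective on $Z$, and the edges of $\hat G-h(U)$ are exactly the images of the edges of $G-U$;
\item every vertex of $h(U)$ has degree at least $D^2/4$ in $\hat G$;
\item $\match(\hat G)=\match(G)$ and $\vc(\hat G)=\vc(G)$.
\end{itemize}
\end{lemma}
\begin{proof}
In the first case, whp $h$ is injective on the endpoints of a fixed $D$-edge matching, and we apply~\eqref{eq:bins}.

In the second case, $G$ has a vertex cover of size below $2D$, and this cover contains $U$. So $|Z|=O(D^3)$. Whp $h$ is injective on $Z$ together with $D^2$ chosen neighbors of each $u\in U$. An edge whose bin avoids $h(U)$ belongs to $G-U$. Conversely, each edge of $G-U$ has such a bin and is alone in it. The degree bound follows from~\eqref{eq:bins} and a union bound over $U$. These degrees are large enough that $U$ is a head of $G$ and $h(U)$ is a head of $\hat G$: each such vertex has at least $D^2/4-O(D)$ neighbors outside a fixed cover of size $O(D)$, so it can be matched greedily and lies in every minimum cover. More precisely, that greedy argument gives the two identities in~\eqref{eq:crown} for these sets, whether or not the partners are isolated. Comparing them for $G$ and $\hat G$ proves the last item.
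\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}, part 1]
Apply Lemma~\ref{lem:maximal} to $\hat G$, with parameter $2k$ and $S=\emptyset$. If it fails, then whp $\vc(\hat G)>2k$, and both answers are $k+1$. Otherwise the endpoints of the matching form a cover with at most $4k$ vertices. Lemma~\ref{lem:crown} with parameter $4k$, together with~\eqref{eq:crown}, gives $\match(\hat G)$ and $\vc(\hat G)$. By Lemma~\ref{lem:hash} these determine the answers. Since $\log N=O(\log k)$, everything except $h$ and $\chi$ takes $O(k^2)$ bits.
\end{proof}

\subsection{Finding a Minimum Vertex Cover}\label{sec:names}
If $\log n\le k^{1/40}$, we apply Lemmas~\ref{lem:maximal} and~\ref{lem:crown} directly to $G$, and part~2 of Theorem~\ref{thm:main} follows. Otherwise, an update time of $\poly(k,\log n)$ is $\tilde O(1)$, and part~2 follows from part~1 and the next lemma.

\begin{lemma}\label{lem:names}
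Suppose $\match(G)\le k$. With $O(k^2+k\log n)$ bits and $\poly(k,\log n)$ update time, we can whp find a minimum vertex cover of $G$. We can also find a cover of size at most $8k$ in polynomial time.
\end{lemma}

\paragraph{Intuition and Preliminaries.}
We have already solved the problem on $\hat G$, so only the names of the cover vertices are missing. We treat them as the unknowns of $O(k)$ linear equations over a large field. The coefficients must also be read from a sketch, at $O(1)$ bits each. So each coefficient is an unknown element of $\F$ times a known element of the large field.

Let $H$ be the head of $\hat G$ found in Section~\ref{sec:sizes}. We use the theorem of Nemhauser and Trotter~\cite{NT}. It gives sets $P'\subseteq Q'$, in polynomial time, such that the rows $P'$ and the columns $Q'$ form a smallest set of lines covering the nonzero entries of the adjacency matrix of $\hat G-H$. Moreover, some minimum vertex cover of $\hat G-H$ is contained in $Q'$. Put $P=H\cup P'$ and $Q=H\cup Q'$. Then $|Q|\le8k$, the set $Q$ contains a minimum vertex cover of $\hat G$, and the following hold.
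\begin{itemize}
\item[(a)] If $\hat A_{ij}\ne0$, then $i\in P$ or $j\in Q$.
\item[(b)] There is an injection $r:Q\to[N]\setminus P$ with $\hat A_{r(j),j}\ne0$ for all $j$. On $Q'$ it comes from K\H{o}nig's theorem, and on $H$ from the definition of a head.
\item[(c)] Each $j\in Q$ equals $h(u_j)$ for a unique $u_j\in Z$, with $Z$ as in Lemma~\ref{lem:hash}. Every edge $vu$ of $G$ with $h(v)\notin P$ has $u=u_j$ for some $j\in Q$.
\end{itemize}
To check (c), note that vertices outside $H$ have degree $O(k)$ in $\hat G$, so $h(U)\subseteq H$. By (b), each $j\in Q\setminus h(U)$ is non-isolated in $\hat G-h(U)$, so $u_j$ exists. If $vu$ is an edge with $h(v)\notin P$, then $v\notin U$. Either $u\in U$, or $vu$ is an edge of $G-U$ and (a) applies.

By Lemma~\ref{lem:hash}, a vertex cover of $\hat G$ that lies inside $Q$ corresponds, under $j\mapsto u_j$, to a vertex cover of $G$ of the same size. It therefore suffices to find the $u_j$.

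Identify $[n]$ with a subset of an extension field $\K$ of $\F$. Its size is $\poly(n)$ and at least a large power of $k$. Let $\xi:[N]\to\K$ be $8k$-wise independent. We make a large constant number $c'$ of independent repetitions. Each repetition uses:
\begin{itemize}
\item an $8k$-wise independent coloring of $[N]$ into $\Gamma=\Theta(k^{3/4})$ classes;
\item $\Theta(k^{7/4})$-wise independent weights $\beta_{ij}\in\{1,\omega\}$, for ordered pairs $(i,j)$;
\item a fingerprint $\phi$ of length $\Theta(k^{1/4})$ and a fingerprint $\psi$ of length $\Theta(k)$.
\end{itemize}
Number the classes of all repetitions by distinct integers $\gamma\in[c'\Gamma]$. Let $B_\gamma$ be the matrix $(\beta_{ij}\hat A_{ij})$ with the rows outside class $\gamma$ zeroed. For each $\gamma$ we store $\phi B_\gamma\psi^{\mathsf T}$ and
\[
z_\gamma=\sum_{(v,u)}\beta_{h(v),h(u)}\,\sigma(vu)\,\xi(h(u))^\gamma\;u\cdot\phi(e_{h(v)})\ .
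\]
The sum is over ordered pairs $(v,u)$ such that $vu$ is an edge that was not discarded and $h(v)$ is in class $\gamma$. The matrices take $O(k^2)$ bits, the vectors $z_\gamma$ take $O(k\log n)$ bits, and the seeds take $O(k^{7/4}\log k+k\log n)$ bits.

\paragraph{Analysis.}
By (B), whp each class contains fewer than $6b$ elements of $P\cup r(Q)$, for some $b=\Theta(k^{1/4})$. We call such a coloring \emph{balanced}. The next lemma is proved in Appendix~\ref{sec:omitted}.

\begin{lemma}\label{lem:rank}
Whp, $Q$ can be partitioned into sets $Q_\gamma$ such that, for every $\gamma$, the submatrix of $B_\gamma$ with rows $r(Q)$ and columns $Q_\gamma$ has full column rank.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:names}]
Let $\pi_\gamma$ be the quotient map by the span of the vectors $\phi(e_i)$ with $i\in P$ in class $\gamma$. Let $C_\gamma=\pi_\gamma\phi B_\gamma$. By (a), the columns of $C_\gamma$ outside $Q$ are zero. Whp $\psi$ is injective on vectors supported in $Q$, so we can recover $C_\gamma$ from $\phi B_\gamma\psi^{\mathsf T}$. By (c),
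\begin{equation}\label{eq:system}
\pi_\gamma z_\gamma=\sum_{j\in Q}\xi(j)^\gamma\,u_j\cdot C_\gamma e_j\qquad\text{for every }\gamma\ .
\end{equation}
This is a known linear system over $\K$ in the unknowns $u_j$. It remains to show that it has full column rank.

Take the partition from Lemma~\ref{lem:rank}, which does not depend on $\phi$ or $\xi$. The columns $Q_\gamma$ of $B_\gamma$, together with the vectors $e_i$ for $i\in P$ in class $\gamma$, are linearly independent, because $r(Q)$ avoids $P$. There are fewer than $6b$ of them, so whp $\phi$ is injective on their span. Hence the columns $Q_\gamma$ of $C_\gamma$ are independent.

For each $\gamma$, choose $|Q_\gamma|$ rows of $C_\gamma$ that give a nonzero minor on these columns. The corresponding equations of~\eqref{eq:system} form a square system. Its determinant is a polynomial of degree $O(k^2)$ in the variables $\xi(j)$. In the Laplace expansion along the row blocks, the exponent of $\xi(j)$ identifies the block to which column $j$ is assigned. So the coefficient of $\prod_\gamma\prod_{j\in Q_\gamma}\xi(j)^\gamma$ is the product of the chosen minors, which is nonzero. By the Schwartz--Zippel lemma, the determinant is whp nonzero.
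\end{proof}

\subsection{Finding a Matching}\label{sec:find}
\paragraph{Intuition and Preliminaries.}
The results so far give a procedure $\Small(k)$ that uses $O(k^2+k^{3/2}\log n)$ bits. It decides whether $\match(G)\le k$. If so, it finds a cover of size at most $8k$ as in Section~\ref{sec:names}, and passes it to an independent copy of Lemma~\ref{lem:crown} for $G$ itself. By~\eqref{eq:crown}, this yields a matching with $\match(G)-|H_0|$ edges, where the vertices of $H_0$ have degree above $k^{12}$. With $O(k\log k\log^2n)$ further bits it yields a maximum matching. Since $k^{3/2}\log n\le k^2+k\log^2n$, this proves part~3 of Theorem~\ref{thm:main} when $\match(G)\le k$.

For larger matchings, we halve the vertex set repeatedly until $\Small$ applies to the pieces. Let $L$ be the power of two in $[4k,8k)$, and take a complete binary tree with $L$ leaves. Each vertex of $G$ follows a path from the root to a leaf. Its direction at each depth is given by a new $t$-wise independent hash bit, for a large constant $t$. For a node $z$, let $G_z$ be the graph induced by the vertices passing through $z$, let $L_z$ be the number of leaves below $z$, and put
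\[
\kappa_z=\max\{3L_z,\lceil k^{1/4}\rceil\}\ .
\]
We run $\Small(\kappa_z)$ on $G_z$ for every node $z$, paying for $H_0=\emptyset$ only at the root. At each leaf we also keep $O(\log k)$ support finders for the edge set of $G_z$.

\paragraph{Analysis.}
\begin{proof}[Proof of Theorem~\ref{thm:main}, part 3]
Summing over the depths gives $\sum_z(\kappa_z^2+\kappa_z^{3/2}\log n)=O(k^2+k^{3/2}\log n)$. The root and the leaves add $O(k\log k\log^2n)$ bits. An update affects $O(\log k)$ nodes. Since $\kappa_z\ge k^{1/4}$, whp all copies of $\Small$ are correct, and every leaf that contains an edge returns one.

Call $z$ \emph{small} if $\match(G_z)\le\kappa_z$. If the root is small, we have a maximum matching. Otherwise, let $U$ be the set of vertices of degree above $k^3$ in $G$. We build two matchings and return $k$ edges of the larger one.

\emph{Case $|U|<2k$.} Let $z$ be a small node with no small proper ancestor. Its parent has a matching with $\kappa=\max\{6L_z,\lceil k^{1/4}\rceil\}$ edges, and each of these survives in $G_z$ with probability $1/4$. By the moment bound for $(t/2)$-wise independent variables, whp at least $\kappa/5\ge L_z$ survive. So $\Small(\kappa_z)$ returns at least $L_z$ edges, less one for each vertex of $U$ in $G_z$. A leaf with no small node on its path from the root contains an edge, and we take one. The nodes used are vertex-disjoint and account for all $L$ leaves. The total is at least $L-|U|\ge k$ edges.

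\emph{Case $|U|\ge2k$.} We take one edge from every leaf that has one. Fix $2k$ vertices of $U$. By Chebyshev's inequality, each has a neighbor in its own leaf except with probability $L/k^3$. The number of pairs among them that share a leaf has mean and variance at most $k/2$. So it is at most $k$ except with probability $2/k$. Thus, with probability $1-O(1/k)$, at least $k$ leaves contain an edge. A constant number of independent trees makes this a high-probability event.
\end{proof}

\section{Hitting Set}\label{sec:hs}
In this section $G$ is a $d$-uniform hypergraph, for a constant $d\ge2$.

\begin{theorem}\label{thm:hs}
There is a one-pass dynamic stream algorithm that whp computes $\min\{\hs(G),k+1\}$ using $O(k^d+\log n)$ bits. If $\log n\le k^{1/40}$, then with $O(k^d)$ bits it also returns a minimum hitting set whenever $\hs(G)\le k$. The update time is $\poly(k,\log n)$.
\end{theorem}

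\paragraph{Intuition and Preliminaries.}
In place of a kernel we use a search tree with at most $d^k$ leaves. Lemma~\ref{lem:maximal} has to be correct only along one branch, which has length $O(\log k)$. A separate test, with exponentially small error, rejects the incorrect leaves. For large $n$ we hash as in Section~\ref{sec:sizes}, and analyze the hashing with sunflowers as in~\cite{Source}.

\begin{proof}
First let $\log n\le k^{1/40}$, and start with $S=\emptyset$. At depth $j$, issue $S$ as the $j$th query to Lemma~\ref{lem:maximal}. If the answer is the empty matching, then $S$ is a \emph{candidate}. Otherwise, branch over all ways of adding to $S$ one vertex from each edge of the matching. Abandon a branch if the query fails, if $|S|$ would exceed $k$, or if the depth exceeds $O(\log k)$. Each added vertex multiplies the number of branches by $d$, so there are at most $d^k$ candidates.

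Suppose $S^*$ is a minimum hitting set with $|S^*|\le k$, and follow a branch that only adds vertices of $S^*$. On this branch, $S^*\setminus S$ is a minimum hitting set of $G-S$. The vertices of a maximal matching $M$ also hit $G-S$, so $|M|\ge|S^*\setminus S|/d$. Thus $|S^*\setminus S|$ shrinks by a factor $1-1/d$ in each step, and whp $S^*$ is a candidate.

We check all candidates with one independent copy of Lemma~\ref{lem:test}, with $m=\Theta(k)$. This takes $O(k^d)$ bits, and by a union bound it is whp correct on all of them. We return the smallest candidate that passes. If none passes, we report $\hs(G)>k$.

For general $n$, form $\hat G$ as in Section~\ref{sec:sizes}, with $N$ a sufficiently large power of $D$. The bins are now $d$-sets of hash values. Clearly $\hs(\hat G)\le\hs(G)$. Let $\tau=\min\{\hs(G),k+1\}$. It suffices to show that whp $\hs(\hat G)\ge\tau$.

Consider the edges of $G$ together with the cores of sunflowers with $D$ petals, and let $\mathcal C$ be the family of inclusion-minimal sets among them. Any set that hits $\mathcal C$ also hits $G$. Let $\mathcal C_0$ be a minimal subfamily of $\mathcal C$ that cannot be hit with fewer than $\tau$ vertices. By Bollob\'as's theorem~\cite{Bol}, such a minimal family of sets of size at most $d$ has at most $\binom{k+d}{d}$ members.

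For each core in $\mathcal C_0$, mark the vertices of one of its $D$-petal sunflowers. For each edge $e\in\mathcal C_0$, mark the vertices of $e$. Also, for each $C\subsetneq e$, mark a maximal sunflower with core $C$ among the edges that meet $e$ exactly in $C$. This sunflower has fewer than $D$ petals, by the minimality of $e$. Whp $h$ is injective on the $\poly(k)$ marked vertices.

Every edge other than $e\in\mathcal C_0$ contains a marked vertex outside $e$. So $e$ is alone in its bin, and $h(e)$ is an edge of $\hat G$. For a core $C\in\mathcal C_0$, by~\eqref{eq:bins}, whp $h(C)$ is the core of a sunflower in $\hat G$ with more than $k$ petals. Hence any hitting set of $\hat G$ with at most $k$ vertices hits $h(C)$ for every $C\in\mathcal C_0$, and so has at least $\tau$ vertices.
\end{proof}

\begin{thebibliography}{99}\small
\bibitem{AGM} K.~J. Ahn, S.~Guha, and A.~McGregor. Analyzing graph structure via linear measurements. In \emph{SODA}, 2012.
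\bibitem{AGHP} N.~Alon, O.~Goldreich, J.~H{\aa}stad, and R.~Peralta. Simple constructions of almost $k$-wise independent random variables. \emph{Random Structures and Algorithms}, 3(3), 1992.
\bibitem{AS} S.~Assadi and V.~Shah. An asymptotically optimal algorithm for maximum matching in dynamic streams. In \emph{ITCS}, 2022. arXiv:2201.12710.
\bibitem{Bol} B.~Bollob\'as. On generalized graphs. \emph{Acta Math. Acad. Sci. Hungar.}, 16, 1965.
\bibitem{BLSZ} B.~Bosek, D.~Leniowski, P.~Sankowski, and A.~Zych. Online bipartite matching in offline time. In \emph{FOCS}, 2014.
\bibitem{BS} M.~Bury and C.~Schwiegelshohn. Sublinear estimation of weighted matchings in dynamic data streams. In \emph{ESA}, 2015.
\bibitem{Chen} J.~Chen, Q.~Huang, I.~Kanj, Q.~Li, and G.~Xia. Streaming algorithms for graph $k$-matching with optimal or near-optimal update time. arXiv:2310.10815.
\bibitem{CC} R.~Chitnis and G.~Cormode. Towards a theory of parameterized streaming algorithms. In \emph{IPEC}, 2019. arXiv:1911.09650.
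\bibitem{Source} R.~Chitnis, G.~Cormode, H.~Esfandiari, M.~Hajiaghayi, A.~McGregor, M.~Monemizadeh, and S.~Vorotnikova. Kernelization via sampling with applications to dynamic graph streams. arXiv:1505.01731. Conference version in \emph{SODA}, 2016.
\bibitem{CCHM} R.~Chitnis, G.~Cormode, M.~Hajiaghayi, and M.~Monemizadeh. Parameterized streaming: Maximal matching and vertex cover. In \emph{SODA}, 2015.
\bibitem{CFJ} B.~Chor, M.~Fellows, and D.~Juedes. Linear kernels in linear time, or how to save $k$ colors in $O(n^2)$ steps. In \emph{WG}, 2004.
\bibitem{CW} K.~L. Clarkson and D.~P. Woodruff. Numerical linear algebra in the streaming model. In \emph{STOC}, 2009.
\bibitem{EF} J.~Edmonds and D.~R. Fulkerson. Transversals and matroid partition. \emph{J. Res. Nat. Bur. Standards}, 69B, 1965.
\bibitem{ER} P.~Erd\H{o}s and R.~Rado. Intersection theorems for systems of sets. \emph{J. London Math. Soc.}, 35, 1960.
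\bibitem{FK} S.~Fafianie and S.~Kratsch. Streaming kernelization. In \emph{MFCS}, 2014.
\bibitem{II} A.~Israeli and A.~Itai. A fast and simple randomized parallel algorithm for maximal matching. \emph{Information Processing Letters}, 22(2), 1986.
\bibitem{JST} H.~Jowhari, M.~Sa\u{g}lam, and G.~Tardos. Tight bounds for $L_p$ samplers, finding duplicates in streams, and related problems. In \emph{PODS}, 2011.
\bibitem{KNPWWY} M.~Kapralov, J.~Nelson, J.~Pachocki, Z.~Wang, D.~P. Woodruff, and M.~Yahyazadeh. Optimal lower bounds for universal relation, and for samplers and finding duplicates in streams. In \emph{FOCS}, 2017. arXiv:1704.00633.
\bibitem{McG} A.~McGregor. Maximum matching size for bounded arboricity graphs in the dynamic graph stream model using $\tilde O(n^{2/3})$ space. arXiv:2609.19136, 2026.
\bibitem{NS} K.~K. Naidu and V.~Shah. Space optimal vertex cover in dynamic streams. In \emph{APPROX/RANDOM}, 2022.
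\bibitem{NY} J.~Nelson and H.~Yu. Optimal lower bounds for distributed and streaming spanning forest computation. In \emph{SODA}, 2019. arXiv:1807.05135.
\bibitem{NT} G.~L. Nemhauser and L.~E. Trotter. Vertex packings: Structural properties and algorithms. \emph{Mathematical Programming}, 8, 1975.
\end{thebibliography}

\appendix
\section{Omitted Proofs}\label{sec:omitted}

\begin{proof}[Proof of (F), (B) and (I)]
For (F), pick $\alpha$ and $\alpha'$ uniformly from the extension of $\F$ of degree $m'=m+\lceil\log_4n\rceil$. Let $\phi(x)$ be the first $m$ coordinates of $\alpha'\sum_vx_v\alpha^{v-1}$. For $x\ne0$, the sum vanishes with probability at most $n4^{-m'}\le4^{-m}$, and otherwise $\phi(x)$ is uniform. Take a union bound over the $4^r$ vectors of the subspace.

For (B), the expected number of $t$-subsets of $T$ inside a given class is at most $b^t/t!$. A class with $6b$ elements of $T$ contains at least $(5b)^t/t!$ such subsets. Apply Markov's inequality.

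For (I), given that an element is sampled, the expected number of other sampled elements is below $1/2$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:test}]
Let $\pi_i$ be the quotient map by the span of $\{\phi_i(e_v):v\in S_i\}$. Accept if $(\pi_1\phi_1\otimes\dots\otimes\pi_d\phi_d)X=0$. If $X$ has the stated property, we always accept.

Otherwise, apply the maps one coordinate at a time. Suppose that, before step $i$, the current tensor has a nonzero entry whose $j$th coordinate lies outside $S_j$ for all $j\ge i$. The fiber through that entry in direction $i$ is a vector $y$ that is not supported in $S_i$, and $y$ is independent of $\phi_i$. Except with probability $2\cdot4^{r+1-m}$, the map $\phi_i$ is injective on the span of $y$ and $\{e_v:v\in S_i\}$. In that case $\pi_i\phi_iy\ne0$, so the supposition holds before step $i+1$. After $d$ steps the tensor is nonzero.
\end{proof}

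\begin{proof}[Proof of Lemma~\ref{lem:block}]
By (B), whp each color class of each $g_i$ contains $O(\log n)$ vertices of $S$. For a cell $\gamma$, let $S_i$ be the set of vertices of $S$ with color $\gamma_i$ under $g_i$. Enumerate all tensors $X'$ with at most $s$ nonzero entries, all lying in the cell and avoiding $S$. Apply Lemma~\ref{lem:test} to $X_\gamma-X'$. The tested property holds exactly when $X'=X_\gamma-S$. There are $n^{O(1)}$ tests in total, so fingerprints of length $\Theta(\log n)$ make all of them correct whp.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:rec}]
Use $\Block_{1,\Gamma}$ with $\Gamma=\Theta(K/\log n+k^{1/4})$. Suppose $y-T$ has at most $k^{1/8}$ nonzero entries. The probability that some cell has more than $s$ of them is at most $\Gamma(k^{1/8}/\Gamma)^{s+1}\le k^{(1-s)/8}$. So, for a large constant $s$, whp Lemma~\ref{lem:block} returns $y-T$. If a cell has too many entries, or the total exceeds $k^{1/8}$, we answer ``dense''. Otherwise we subtract $y-T$. The rest of each cell is supported on $O(\log n)$ known indices of $T$, and by (F) we can whp solve for it.
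\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:support}]
For each of the $O(\log n)$ rates $2^{-\ell}$, keep an $O(\log n)$-bit fingerprint of $y$ restricted to a pairwise independent sample of that rate. By (F), whp we recognize and decode exactly the restrictions with one nonzero entry. Let $w$ be the size of the support. At the rate $p$ given by (I), a single support element is sampled, and lies outside $T$, with probability at least $(w/2)(p/2)\ge1/16$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:rank}]
Let $\rk_\gamma(Y)$ be the rank of the submatrix of $B_\gamma$ with rows $r(Q)$ and columns $Y$. By the matroid partition theorem~\cite{EF}, the partition exists if $\sum_\gamma\rk_\gamma(Y)\ge|Y|$ for every $Y\subseteq Q$.

Fix a nonempty $Y$ and one repetition. Say that the repetition is \emph{poor} if its coloring is balanced and its classes contribute less than $|Y|/4$ to this sum. Call $j\in Y$ \emph{dense} if row $r(j)$ of $\hat A$ has at least $\sqrt k$ nonzero entries in the columns $Y$, and \emph{sparse} otherwise. Let $Y'$ be the larger of these two groups. We will process $Y'$ in some order and declare each element \emph{bad} with conditional probability at most $\theta=O(k^{-1/4})$. The contribution of the repetition will be at least the number of elements that are not bad.

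\emph{Dense case.} Fix a balanced coloring. For each $j\in Y'$, choose $\lceil\sqrt k\rceil$ columns of $Y$ in which row $r(j)$ is nonzero. Restrict the rows of each class to the columns chosen by rows of that class. This involves $O(kb\sqrt k)=O(k^{7/4})$ weights, so they are fully independent. Declare $j$ bad if its restricted row lies in the span of the earlier rows of its class. That span has at most $4^{6b}$ vectors, and the row equals any given vector with probability at most $2^{-\sqrt k}$. So $j$ is bad with probability at most $4^{6b}2^{-\sqrt k}\le\theta$.

\emph{Sparse case.} Join distinct $j,j'\in Y'$ if $\hat A_{r(j),j'}\ne0$ or $\hat A_{r(j'),j}\ne0$. Every subgraph of this graph has average degree below $2\sqrt k$. So we can order $Y'$ such that each element has fewer than $2\sqrt k$ earlier neighbors. Reveal the colors of the rows in this order. Declare $j$ bad if $r(j)$ has the same color as $r(j')$ for an earlier neighbor $j'$. This has probability at most $2\sqrt k/\Gamma\le\theta$. Within each class, the elements that are not bad give a diagonal submatrix, and its diagonal is nonzero by (b).

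In both cases, a poor repetition has at least $|Y'|/2$ bad elements. This has probability at most
\[
2^{|Y'|}\theta^{|Y'|/2}\le(4\theta)^{|Y|/4}\le k^{-|Y|/20}\ .
\]
If all colorings are balanced and $\sum_\gamma\rk_\gamma(Y)<|Y|$, then at least $c'-3$ repetitions are poor. This has probability at most $2^{c'}k^{-(c'-3)|Y|/20}$. There are at most $(8k)^y$ sets $Y$ of size $y$, so a union bound completes the proof when $c'$ is large.
\end{proof}

\section{Lower Bounds}\label{sec:lower}

\begin{theorem}\label{thm:lower}
Let $2\le k\le n/4$. One-pass dynamic graph stream algorithms that succeed with probability $2/3$ on the three tasks of Theorem~\ref{thm:main} need, respectively,
\[
\Omega(k^2),\qquad\Omega(k^2+k\log n),\qquad\Omega(k^2+k\log k\log^2n)
\]
bits. This holds even if random bits are not charged and the optimum is promised to be at most $k$.
\end{theorem}

The $\Omega(k^2)$ bound is due to Chitnis et al.~\cite{CCHM,Source}. In the version in~\cite{Source}, it is proved for computing the size of the matching or cover, on graphs with at most $2k+2$ vertices and optimum at most $k$. So it applies to all three tasks.

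\subsection{Vertex Cover}
Reserve $2k$ vertices as leaves, and form $k$ groups of $g=\lfloor n/k\rfloor-2\ge2$ other vertices. Choose one center from each group and join it to two private leaves. The centers are the unique minimum vertex cover. For some fixing of its random bits, the algorithm is correct on two thirds of these $g^k$ inputs, and these inputs must lead to distinct memory states. So it uses $\Omega(k\log(n/k))$ bits. Together with the $\Omega(k^2)$ bound, this gives $\Omega(k^2+k\log n)$.

\subsection{Matching}
If $n\le k^{20}$, the $k^2$ term dominates. If $k$ is bounded, we use a single star. Kapralov et al.~\cite{KNPWWY} proved that $\Omega(\log^2n)$ bits are needed to return an element of a nonempty subset of $[n]$ defined by insertions and deletions. So assume that $k$ is large and $n>k^{20}$, and suppose that an algorithm uses $\ell$ bits.

\paragraph{Intuition and Preliminaries.}
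We insert $k$ stars, and use the memory state to compress their description. Deleting edges and querying the algorithm repeatedly reveals new leaves. The deletions depend on earlier answers, so following~\cite{KNPWWY} we mask them with random deletions. The algorithm must be correct on all $k$ stars at once, and so its success can depend only weakly on a typical star. This lets us use only light masking, which gains the factor $\log k$.

Let $w$ be the largest power of two with $k(w^5+1)\le n$. Then $w\ge k^3$ and $\log w=\Theta(\log n)$. Star $i$ has a center and a private set $[w]\times[w^4]$ of potential leaves. Choose values $x_{i,a}\in[w^4]$ independently and uniformly. Join center $i$ to the leaf $(a,x_{i,a})$ for each \emph{position} $a\in[w]$. Run the algorithm on these insertions and save its memory state.

The encoder and decoder share the algorithm's random string $\rho$, a uniformly random order of the stars, and the following random choices. Put $\eta=4/\ln k$ and $R=\lfloor(\ln w)/(2\eta)\rfloor$. Each position $a$ of each star $i$ has an independent exponential clock $\tau_{i,a}$ of rate $\eta$. The set $\{a:\tau_{i,a}\le r\}$ contains each position independently with probability $p_r=1-e^{-\eta r}$. Call its distribution $\nu_r$. For $r\le R$ we have $1-p_r\ge w^{-1/2}$.

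For each of the last $k'=\lceil k/2\rceil$ stars $i$ in the order, we run rounds $r=1,\dots,R$. In round $r$, let
\[
P_{i,r}=\{a:\tau_{i,a}\le r\}\cup\{\text{positions of star $i$ found in earlier rounds}\}\ .
\]
Start from the saved state. Delete the edges of star $i$ at the positions $P_{i,r}$. For each earlier star, delete the edges at a fresh set of positions drawn from $\nu_r$. Make all deletions in a canonical order, and then query the algorithm. The round \emph{succeeds} if the output consists of one surviving edge from each of the $k$ stars. In that case the position of the edge of star $i$ is \emph{found}.

\paragraph{Analysis.}
The first lemma is a version of the masking bound of~\cite{KNPWWY}.

\begin{lemma}\label{lem:mask}
Fix everything except the clocks of star $i$. Then $\Pr[P_{i,r}=P]\le\sqrt k\,\nu_r(P)$ for every set $P$.
\end{lemma}
\begin{proof}
Condition on the sets $P_{i,1},\dots,P_{i,r}$ and on the positions found before round $r$. For a position found in round $r'$, this reveals only that its clock exceeds $r'$. At most one position is found per round. By memorylessness, all found positions have clocks at most $r$ with conditional probability at least
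\[
\prod_{j\ge1}(1-e^{-\eta j})\ge\exp\Big(\frac1\eta\int_0^\infty\ln(1-e^{-y})\,dy\Big)=e^{-\pi^2/(6\eta)}\ge k^{-1/2}\ .
\]
In that event $P_{i,r}=\{a:\tau_{i,a}\le r\}$. Hence $\nu_r(P)\ge k^{-1/2}\Pr[P_{i,r}=P]$.
\end{proof}

\begin{lemma}\label{lem:round}
For each $t>k/2$ and $r\le R$, round $r$ of the $t$th star succeeds with probability at least $1/2$.
\end{lemma}
\begin{proof}
Condition on $\rho$, on $x$, and on the unordered set $B$ of the first $t$ stars. The $t$th star is then uniform in $B$. Consider the experiment that deletes an independent set of positions $P_i\sim\nu_r$ from every star $i\in B$. Let $q$ be the probability that the output consists of one surviving edge from each star. Let $q_i(P)$ be this probability conditioned on $P_i=P$.

The functions $q_i(P_i)-q$ are the projections of the success indicator onto mutually orthogonal subspaces. Hence
\[
\sum_{i\in B}\E_{P\sim\nu_r}\big[(q_i(P)-q)^2\big]\le q(1-q)\le1/4\ .
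\]
If the $t$th star is $i$, the round succeeds with probability $\E[q_i(P_{i,r})]$. By Lemma~\ref{lem:mask} and Cauchy--Schwarz, this is at least
\[
q-\Big(\sqrt k\;\E_{P\sim\nu_r}\big[(q_i(P)-q)^2\big]\Big)^{1/2}\ .
\]
By concavity, the average of this over $i\in B$ is at least $q-(\sqrt k/(4t))^{1/2}\ge q-k^{-1/4}$.

Finally, remove the conditioning. The input of the experiment is independent of $\rho$, and each star loses all its edges with probability at most $e^{-\sqrt w}$. So $\E[q]\ge2/3-ke^{-\sqrt w}$, and the lemma follows for large $k$.
\end{proof}

\begin{proof}[Proof of the matching bound]
We encode $x$ by three items:
\begin{itemize}
\item the saved state;
\item for each of the $k'R$ rounds, $\log_2w+1$ bits giving the found position or recording a failure;
\item the value at each position that is never found, using $4\log_2w$ bits each.
\end{itemize}

The decoder handles the stars in order, so it knows all earlier stars when it reaches star $i$. A position found in round $r$ or later has a clock above $r$, so it is not in $P_{i,r}$. Thus every position in $P_{i,r}$ either is never found or was found earlier, and the decoder knows its value. The decoder can therefore repeat round $r$ and read the newly found value from the output. In this way it recovers $x$.

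By Lemma~\ref{lem:round}, at least $k'R/2$ distinct positions are found in expectation. Given the shared randomness, the code is prefix-free and $x$ has entropy $4kw\log_2w$. Therefore
\[
\ell+k'R(\log_2w+1)+4\Big(kw-\frac{k'R}{2}\Big)\log_2w\ \ge\ 4kw\log_2w\ .
\]
This gives $\ell\ge k'R(\log_2w-1)=\Omega(k\log k\log^2n)$.
\end{proof}

\end{document}
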